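\documentclass[11pt,oneside,a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{paralist}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\del}{\partial}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\id}{id}

\title{\bfseries On the incompleteness of $G_2$-moduli spaces \\ of twisted connected sums}
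\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We prove that a twisted connected sum has an incomplete moduli space for the volume-normalised $L^2$-metric as soon as one of its building blocks is of weak Fano type. If the neck has length $T$, the distance to the boundary of the moduli space has exact order $T^{-1/2}$. The obstruction to completeness is a Dehn twist, which also yields cohomologous torsion-free $G_2$-structures with different volumes. For any compact $G_2$-manifold with vanishing first Betti number, we show that collapse only occurs at infinite distance, and that every finite-distance boundary point corresponds to a singular noncollapsed Gromov--Hausdorff limit.
\end{abstract}

\section{Introduction and motivation} \label{section:intro}

The purpose of this paper is to show that the incompleteness of $G_2$-moduli spaces, known for resolutions of orbifolds, extends to the twisted connected sums built from weak Fano threefolds. These make up the great majority of the known compact manifolds with holonomy $G_2$. We also describe what happens to the metric at an arbitrary finite-distance limit. We begin with some background and a review of earlier work.

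Throughout, $M$ is a compact connected oriented $7$-manifold with $b^1(M)=0$, and (co)homology has real coefficients. A \emph{$G_2$-structure} is a positive $3$-form $\varphi$ on $M$. It determines a metric $g_\varphi$, of total volume $\Vol(\varphi)$, and a $4$-form $\Theta(\varphi)=*_\varphi\varphi$. It is \emph{torsion-free} if both forms are closed, and $g_\varphi$ is then Ricci-flat with holonomy contained in $G_2$. Let $\M$ be the space of torsion-free $G_2$-structures modulo the diffeomorphisms which act trivially on $H^3(M)$. By a theorem of Joyce \cite[Th.~10.4.4]{joyce}, $\M$ is a manifold, its tangent spaces consist of harmonic $3$-forms, and the \emph{period map} $\varphi\mapsto[\varphi]\in H^3(M)$ is a local diffeomorphism.

We give $\M$ the metric $\G(\eta,\eta)=\Vol(\varphi)^{-1}\int|\eta|^2$. Write $a\cdot b=\langle a\cup b,[M]\rangle$ and $y(\varphi)=[\Theta(\varphi)]/\Vol(\varphi)$, so that $[\varphi]\cdot y(\varphi)=7$. In the affine coordinates given by the period map, the function $\F=-3\log\Vol$ satisfies \cite{gy,kl}
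\begin{equation} \label{eq:hess}
 d_\varphi\F(\eta)=-[\eta]\cdot y(\varphi), \qquad \operatorname{Hess}\F=\G .
\end{equation}
Scaling splits $\M$ isometrically as $\R\times\M_0$, where $\M_0$ is the locus of unit volume. We denote by $\del\M$ the set of points added in the metric completion, and by $\rho(\varphi)\in(0,\infty]$ the distance from $\varphi$ to $\del\M$. Thus the component of $\varphi$ is incomplete exactly when $\rho(\varphi)<\infty$.

Langlais \cite{langlais} (see also \cite{thesis}) proved that $\M$ can be incomplete. His main theorem gives conditions under which a family of glued $G_2$-structures has finite length, and it applies to the generalised Kummer construction. The method is designed for resolutions of singular spaces, such as those of \cite{joyce,jk}, and it needs a degenerating family with a $C^2$ path of cohomology classes. For twisted connected sums \cite{kovalev,chnp}, the construction only provides the limit in which the neck becomes long. One expects that they can also develop nodal singularities along circles \cite{hm}, but the direct construction of such limits meets infinitely many obstructions \cite{chen}. Other global results on $G_2$-moduli spaces include the nontrivial homotopy groups found in \cite{cgh,hertl}, again for Kummer manifolds. Whether a cohomology class can contain several torsion-free $G_2$-structures is listed as open in \cite{bridges}; see also \cite[\S3.3]{donaldson}.

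Our main result, Theorem \ref{thm:tcs}, concerns a twisted connected sum $(M,\varphi_T)$ with neck parameter $T$, one of whose building blocks is the blow-up of a weak Fano threefold along the base curve of an anticanonical pencil. The other block and the matching are arbitrary. We prove that
\[
 c\,T^{-1/2}\le\rho(\varphi_T)\le C\,T^{-1/2}
\]
for all large $T$. In particular $\M$ is incomplete. When the threefold is Fano, we also show that the period map is infinite-to-one over some class, and that there are classes containing arbitrarily many torsion-free $G_2$-structures with pairwise different volumes (Corollary \ref{cor:torelli}).

The proof does not construct a degeneration. In Sect.~\ref{section:segments} we show that, away from $\del\M$, paths can be straightened to line segments. This gives a criterion for incompleteness with no regularity or topological assumption (Corollary \ref{cor:complete}), and a second one which only involves monodromy (Corollary \ref{cor:twist}). In Sect.~\ref{section:tcs} we apply the latter to a loop of smooth building blocks encircling a nodal one. In Sect.~\ref{section:infinite} we answer two questions raised at the end of \cite{langlais}. Every path of finite length converges in the Gromov--Hausdorff sense to a possibly singular $G_2$-space, and the neck-stretching limit is at infinite distance even at fixed volume. Both follow from a lower bound on the length of all paths (Theorem \ref{thm:gh}). We close with the questions that we could not settle.

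\section{Line segments and the distance to the boundary} \label{section:segments}

A \emph{segment} is a path $c:[0,1]\to\M$ whose cohomology class is an affine function of the parameter. Since the period map is a local diffeomorphism, a segment is determined by $c(0)$ and $[c(1)]$. For $\varphi,\varphi'\in\M$ we set
\begin{equation} \label{eq:E}
 \E(\varphi,\varphi')=([\varphi']-[\varphi])\cdot(y(\varphi)-y(\varphi'))=[\varphi']\cdot y(\varphi)+[\varphi]\cdot y(\varphi')-14 .
\end{equation}
By \eqref{eq:hess}, the energy of a segment $c$ is $\int_0^1(\F\circ c)''=\E(c(0),c(1))$, as observed in \cite[\S4]{langlais}. Its length is therefore at most $\E(c(0),c(1))^{1/2}$.

The next proposition is a local and quantitative form of the theorem of Shima and Yagi \cite{sy} that a simply connected complete Hessian manifold is a convex domain.

\begin{prop} \label{prop:segment}
Let $\gamma:[0,1]\to\M$ be a continuous path starting at $\varphi$, and suppose that $\E(\varphi,\gamma(\sigma))<\rho(\varphi)^2$ for all $\sigma$. Then there is a segment from $\varphi$ to $\gamma(1)$. In particular $\dist(\varphi,\gamma(1))^2\le\E(\varphi,\gamma(1))$.
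\end{prop}

\begin{proof}
Let $I$ be the set of $\sigma\in[0,1]$ for which there is a segment $c_\sigma$ from $\varphi$ to $\gamma(\sigma)$. It contains $0$. If $\sigma\in I$ and $\sigma'$ is close to $\sigma$, the straight line from $[\varphi]$ to $[\gamma(\sigma')]$ lifts to a segment close to $c_\sigma$. Its endpoint is $\gamma(\sigma')$, because the period map is injective near $\gamma(\sigma)$. Hence $I$ is open.

Choose $r<\rho(\varphi)$ with $\E(\varphi,\gamma(\sigma))\le r^2$ for all $\sigma$. Each $c_\sigma$ has length at most $r$, so it lies in the closed ball of radius $r$ around $\varphi$. This ball is compact, by the Hopf--Rinow argument. On it, $\G$ is uniformly equivalent to the pull-back of a fixed Euclidean metric on $H^3(M)$, so the paths $c_\sigma$ are uniformly Lipschitz. If $\sigma_n\in I$ converges to $\sigma$, a subsequence of $c_{\sigma_n}$ thus converges to a segment from $\varphi$ to $\gamma(\sigma)$. Hence $I$ is closed, and $1\in I$.
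\end{proof}

\begin{cor} \label{cor:complete}
Let $\M'$ be a connected component of $\M$.
\begin{enumerate}[(i)]
\item If $\M'$ is complete, the period map identifies it with a convex cone, and the function $\E(\varphi,\cdot)$ is nonnegative and proper on $\M'$ for every $\varphi\in\M'$.
\item Suppose that $\M'$ contains a sequence $\varphi_n$ whose volumes are bounded away from zero, whose metrics are bounded in $L^2(M,g)$ for a fixed metric $g$, and such that $\sup|\Rm(g_{\varphi_n})|\to\infty$. Then $\M'$ is incomplete.
\end{enumerate}
\end{cor}

\begin{proof}
If $\M'$ is complete then $\rho=\infty$ on $\M'$. Any two points are then joined by a segment, which is constant if they have the same class, and $\dist^2\le\E$. This proves (i). In (ii) we have $|\varphi_n|_g\le C|g_{\varphi_n}|_g^{3/2}$ and $|\Theta(\varphi_n)|_g\le C|g_{\varphi_n}|_g^2$, so $\E(\varphi_1,\varphi_n)$ is bounded. No subsequence converges in $\M$, since the curvature blows up. Hence $\E(\varphi_1,\cdot)$ is not proper.
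\end{proof}

In contrast with \cite[Th.~4]{langlais}, part (ii) requires neither derivatives of the cohomology class nor any condition on the topology of the gluing region. Its conclusion concerns the component, and not the length of a given path. The following criterion does not even require a degenerating sequence.

\begin{cor} \label{cor:twist}
Let $f$ be an orientation-preserving diffeomorphism of $M$ which acts on $H^3(M)$ as $1+N$, where $N\ne0$ and $N^2=0$. Then $f^*$ has no fixed point in $\M$. If $\gamma$ is a continuous path in $\M$ from $\varphi$ to $f^*\varphi$, then
\[
 \rho(\varphi)^2\le\max_\sigma\E(\varphi,\gamma(\sigma))<\infty .
\]
\end{cor}

\begin{proof}
If $f^*\varphi=\varphi$ in $\M$, then $1+N$ is induced by an isometry of $g_\varphi$, so it preserves the $L^2$-product of harmonic forms. This is impossible, as a unipotent orthogonal map is the identity.

The cup product is invariant under $f$, so $[\varphi]\cdot f^*y(\varphi)=(1-N)[\varphi]\cdot y(\varphi)$. Thus \eqref{eq:E} gives
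\[
 \E(\varphi,f^*\varphi)=\big((1+N)[\varphi]+(1-N)[\varphi]\big)\cdot y(\varphi)-14=0 .
\]
If the stated inequality failed, Proposition \ref{prop:segment} would give $\dist(\varphi,f^*\varphi)=0$, a contradiction.
\end{proof}

We end this section with a lower bound for $\rho$. A smooth family $\varphi_t$ of torsion-free $G_2$-structures is called \emph{adapted} if $\del_t\varphi_t$ is harmonic for $g_{\varphi_t}$. Every smooth path in $\M$ has an adapted representative. Indeed, the slices of \cite[\S10.4]{joyce} provide a smooth representative, whose derivative is the sum of a harmonic form and a Lie derivative $\mathcal L_{X_t}\varphi_t$. Since $b^1(M)=0$ there are no Killing fields, so $X_t$ is unique and smooth in $t$, and we pull back by the flow of $-X_t$.

\begin{lem} \label{lem:bounded}
For every $K>0$ there is $c>0$ with the following property. If $\varphi\in\M$ has curvature bounded by $K$ and injectivity radius at least $1/K$, then $\rho(\varphi)\ge c\Vol(\varphi)^{-1/2}$.
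\end{lem}

\begin{proof}
Let $\{\varphi_t\}_{t\in[0,1)}$ be an adapted family starting at $\varphi$, with speed $v(t)$ and length less than $c\Vol(\varphi)^{-1/2}$. It is enough to show that it converges. Fix a small $\epsilon=\epsilon(K)>0$. As long as $\|\varphi_t-\varphi\|_{C^2(g_\varphi)}\le\epsilon$, the metrics $g_t=g_{\varphi_t}$ are uniformly equivalent to $g_\varphi$ and have uniformly bounded curvature, so their injectivity radii are bounded below. As they are Ricci-flat, all derivatives of their curvature are bounded as well. Local elliptic estimates for harmonic forms give
\[
 \|\del_t\varphi_t\|_{C^j(g_t)}\le C_j\|\del_t\varphi_t\|_{L^2(g_t)}\le2C_j\Vol(\varphi)^{1/2}v(t),
\]
where $C_j$ depends only on $K$ and $j$. The $C^2$-norms of $g_t$ and $g_\varphi$ are comparable, so integration yields $\|\varphi_t-\varphi\|_{C^2(g_\varphi)}\le\epsilon/2$ if $c$ is small. The estimates therefore hold for all $t$.

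If $j\geq 3$ and $\varphi_t$ is bounded in $C^{j-1}(g_\varphi)$, they imply $\|\del_t\varphi_t\|_{C^j(g_\varphi)}\le C(1+\|\varphi_t\|_{C^j(g_\varphi)})v(t)$. By induction and Gr\"onwall's lemma, $\varphi_t$ converges smoothly to a torsion-free $G_2$-structure.
\end{proof}

\section{Twisted connected sums and incompleteness} \label{section:tcs}

Let $Y$ be a smooth \emph{weak Fano} threefold, that is, $Y$ is projective and $-K_Y$ is nef and big. Let $S=\{s_\infty=0\}\in|-K_Y|$ be a smooth K3 surface, and put $L=-K_Y|_S$. For $s\in H^0(Y,-K_Y)$ define
\[
 C_s=S\cap\{s=0\},\qquad Z_s=\{(p,\lambda)\in Y\times\PP^1: s(p)=\lambda s_\infty(p)\},\qquad V_s=Z_s\cap\{\lambda\ne\infty\}.
\]
Let $U$ be the Zariski open set of sections for which $C_s$ is a smooth curve (as a scheme). For $s\in U$, the threefold $Z_s$ is the blow-up of $Y$ along $C_s$, and its fibre over $\lambda=\infty$ is an anticanonical divisor which we identify with $S$. We call $Z_s$ a building block \emph{of weak Fano type}. The Fano blocks of \cite{kovalev} and the semi-Fano blocks of \cite{chnp} are of this form.

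Since $H^1(Y,\mathcal O)=H^2(Y,\mathcal O)=0$, every curve in $|L|$ is some $C_s$, and $H^2(Z_s)=H^2(Y)\oplus\R[S]$ consists of $(1,1)$-classes. We use this decomposition to identify the spaces $H^2(Z_s)$ for $s\in U$.

Put $w=1/\lambda$. For $s$ in a bounded set and $|w|$ small, a fixed tubular retraction of $S\subset Y$ maps the surface $\{s_\infty=ws\}$ diffeomorphically onto $S$. This identifies a neighbourhood of $S$ in each $Z_s$ with the product of $S$ and a disc. The holomorphic volume form
\[
 \Omega_s=\mathrm{const}\cdot\operatorname{Res}\frac{d\lambda}{s-\lambda s_\infty}
\]
on $V_s$ has a simple pole along $S$, with residue independent of $s$.

Let $k$ be a K\"ahler class on $Z_s$. By \cite[Th.~D]{hhn} there is a K\"ahler form $\omega_s\in k|_{V_s}$ with $\omega_s^3=\frac{3i}{4}\Omega_s\wedge\overline\Omega_s$, which is exponentially asymptotic to $dt\wedge d\theta+\omega_S$. Here $\omega_S\in k|_S$ is Ricci-flat and $t+i\theta=-\ell\log w$, where $\ell>0$ is determined by $\omega_S$ and the residue of $\Omega_s$. By \cite[Th.~E]{hhn}, $\omega_s$ is the only form with these properties. We obtain a torsion-free $G_2$-structure $d\vartheta\wedge\omega_s+\re\Omega_s$ on $S^1\times V_s$.

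A \emph{twisted connected sum} $M$ is obtained by joining two asymptotically cylindrical manifolds $S^1\times V_\pm$ whose limits match after the two circles are exchanged. It has finite fundamental group and holonomy $G_2$. Cutting off the decaying terms near $t=T$ gives a closed $G_2$-structure $\widehat\varphi_T$ on $M$. These structures have uniformly bounded geometry, and their volume and diameter are of order $T$. We use the gluing theorem in the following form (\cite[\S5]{kovalev}, \cite[Th.~11.6.1]{joyce}, \cite[\S3]{chnp}, and \cite[\S2]{nordstrom} for the dependence on parameters).
\begin{quote}
Given a compact family of matching pairs, continuous in exponentially weighted norms, for all large $T$ there is a torsion-free $\varphi_T$ cohomologous to $\widehat\varphi_T$, and $\|\varphi_T-\widehat\varphi_T\|_{C^0}\to0$ uniformly as $T\to\infty$. The point $\varphi_T\in\M$ is uniquely determined by $\widehat\varphi_T$ and depends continuously on the pair.
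\end{quote}

From now on $V_+=V_s$, where $s\in U$ and the K\"ahler class $k$ are fixed. Nothing is assumed about $V_-$. The point is that varying $s$ does not affect the asymptotic limit, so that the matching is preserved. We first find a singular curve to encircle.

\begin{lem} \label{lem:nodal}
The linear system $|L|$ contains a singular curve whose singularities are all non-separating nodes. If $L$ is ample, the curve can be chosen with exactly one node.
\end{lem}

\begin{proof}
The curve $C_s$ is connected, of genus $g\ge2$. By Saint-Donat \cite{sd}, $|L|$ has no base points, and the associated morphism $\psi:S\to\Sigma\subset\PP^g$ is of one of two types. In the first case it is the minimal resolution of $\Sigma$. In the second, $\Sigma$ is $\PP^2$, the Veronese surface, a smooth rational normal scroll or a cone over a rational normal curve. Then $S$ is the minimal resolution of a double cover of $\Sigma$ with rational double points, branched along a reduced curve $B$ and possibly at the vertex. Let $\Xi\subset\Sigma$ be the finite set formed by the singular points of $\Sigma$ and $B$ and the images of the curves contracted by $\psi$.

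In the first case put $X=\Sigma$. In the second, assume for now that $B$ has a component $X$ which is not a line. As $S$ is not uniruled, $X$ is not covered by lines. Its dual variety is therefore a hypersurface, and a general tangent hyperplane $H$ has a single point of contact with $X$, which is nondegenerate \cite[Ch.~1]{gkz}. By biduality, this hypersurface is not contained in the dual of any other irreducible subvariety. Thus $H$ avoids $\Xi$, and in the second case it is transverse to $\Sigma$ and to the other components of $B$. The curve $\psi^*H$ then has exactly one singular point, which is a node.

Suppose now that $B$ is a union of lines. We claim that some smooth point $p$ of $\Sigma$ lies on exactly two of them. If $\Sigma=\PP^2$ there are six lines, and no four are concurrent because the double cover has rational double points. The five lines meeting a given one cannot all do so in pairs, which gives $p$. The Veronese surface contains no lines. In the other cases, a general ruling of $\Sigma$ contains at most one branch point, unless $\Sigma$ is a smooth quadric and $B$ has lines in both rulings. The former would make $S$ uniruled, and the latter gives $p$.

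Over $p$ the double cover has an ordinary double point, so $L$ is not ample in this case. The pull-back of a general hyperplane through $p$ is the union of the exceptional curve and a smooth curve meeting it transversally at two points. It is thus nodal.

Finally, by the residue theorem, a separating node of a curve $C\in|L|$ would be a base point of the dualising sheaf of $C$. This sheaf is $L|_C$, which has no base points.
\end{proof}

\begin{lem} \label{lem:loop}
There is a smooth loop $\{s_\sigma\}_{\sigma\in[0,1]}$ in $U$ based at $s$, and a smooth family of diffeomorphisms $\Psi_\sigma:Z_s\to Z_{s_\sigma}$ with $\Psi_0=\id$, such that:
\begin{enumerate}[(i)]
\item the class $k$ is K\"ahler on every $Z_{s_\sigma}$, and $\Psi_\sigma$ is the identity near $S$ in the product coordinates;
\item the diffeomorphism $f$ of $M$ given by $\id\times\Psi_1$ on $S^1\times V_s$ and by the identity elsewhere acts on $H^3(M)$ as $1+N$, with $N\ne0$ and $N^2=0$.
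\end{enumerate}
\end{lem}

\begin{proof}
Choose $s_*$ such that $C_{s_*}$ is the curve of Lemma \ref{lem:nodal}. The class $k$ is K\"ahler on $Z_{s'}$ for all $s'$ close to $s$. By \cite[Th.~0.9]{dp}, the K\"ahler cones in a family over an irreducible base are invariant under parallel transport outside a countable union of proper analytic subsets. Hence $k$ is K\"ahler on $Z_{s'}$ for all $s'\in U$ outside such a union. Pick $s'$ close to $s$, outside this union, and not vanishing at the nodes of $C_{s_*}$.

Consider the line $s(u)=s_*+u(s'-s_*)$. For all but countably many $u\in\mathbb C$, we have $s(u)\in U$ and $k$ is K\"ahler on $Z_{s(u)}$. Our loop goes straight from $s$ to $s'$, follows a path in this line to a small circle $|u|=r$, runs once around the circle, and returns by the same route. We choose the path and the circle to avoid the countable exceptional set.

The threefold $Z_{s_*}$ can only be singular over the nodes of $C_{s_*}$. Near a node, trivialise $-K_Y$ by $s'-s_*$ and take local coordinates $(a,b,s_\infty)$ on $Y$ in which $s_*=ab+s_\infty q$ for some function $q$. The equation of $Z_{s(u)}$ becomes
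\begin{equation} \label{eq:morse}
 u=s_\infty(\lambda-q)-ab .
\end{equation}
Thus each node gives one singular point of $Z_{s_*}$. It lies in $V_{s_*}$ and is a nondegenerate critical point of $u$ on the total space of the family.

By Picard--Lefschetz theory \cite[Ch.~3]{voisin}, we can choose the trivialisation $\Psi_\sigma$ as in (i), with $\Psi_1$ supported in disjoint tubular neighbourhoods $W_j\subset V_s$ of the vanishing $3$-spheres $\delta_j$. For $\alpha\in H_3(V_s)$ we have
\begin{equation} \label{eq:pl}
 \Psi_{1*}\alpha-\alpha=\pm\sum_j(\alpha\cdot\delta_j)\,\delta_j ,
\end{equation}
with a sign independent of $j$, and the same formula holds in $H_3(Z_s)$. Since $f$ is supported in $\bigcup_j S^1\times W_j$, the image of $f_*-1$ on $H_3(M)$ comes from the groups $H_3(S^1\times W_j)=\R\delta_j$. The classes $\delta_j$ have zero intersection with each other and themselves, so they are fixed by $f_*$. Therefore $(f_*-1)^2=0$.

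It remains to see that $f_*\ne1$. The vanishing cycles $\gamma_j$ of the curves $C_{s(u)}$ are non-separating, so some $\beta\in H_1(C_s)$ has $\beta\cdot\gamma_j\ne0$ for some $j$. The monodromy changes $\beta$ by a class whose intersection with $\beta$ is $\pm\sum_j(\beta\cdot\gamma_j)^2\ne0$. The blow-up formula $H_3(Z_s)\simeq H_3(Y)\oplus H_1(C_s)$ holds in families, so $\Psi_1$ acts nontrivially on $H_3(Z_s)$. The map $H_3(V_s)\to H_3(Z_s)$ is onto, since $H_3(Z_s,V_s)\simeq H_1(S)=0$. By \eqref{eq:pl}, some $\alpha\in H_3(V_s)$ therefore has $\alpha\cdot\delta_j\ne0$ for some $j$. In $M$, the intersection of $f_*\alpha-\alpha$ with the $4$-cycle $S^1\times\alpha$ is $\pm\sum_j(\alpha\cdot\delta_j)^2\ne0$.
\end{proof}

Let $(\omega_\sigma,\Omega_\sigma)$ be the pull-back to $V_s$ by $\Psi_\sigma$ of the Calabi--Yau structure on $V_{s_\sigma}$. All these structures have the same asymptotic limit, and
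\begin{equation} \label{eq:closing}
 (\omega_1,\Omega_1)=\Psi_1^*(\omega_0,\Omega_0).
\end{equation}
Denote by $C^{j,\alpha}_\nu$ the H\"older space of tensors on $V_s$ which decay like $e^{-\nu t}$. The following lemma is standard in the deformation theory of such metrics (compare \cite{cmr}), and we include the short proof.

\begin{lem} \label{lem:family}
For some $\nu>0$ and all $j$, the forms $\omega_\sigma-\omega_0$ and $\Omega_\sigma-\Omega_0$ depend continuously on $\sigma$ in $C^{j,\alpha}_\nu$.
\end{lem}

\begin{proof}
The forms $\Omega_\sigma$ and the complex structures differ from their limits by $O(|w|)$ with all derivatives, smoothly in $\sigma$. So we only need to treat $\omega_\sigma$, and by compactness we may work near a given $\sigma_0$.

Let $\kappa$ be a closed real $(1,1)$-form on $Y$ representing the $H^2(Y)$-component of $k$. Write $\omega_S=\kappa|_S+dd^cv$, and let $\chi$ be a cut-off function equal to $1$ for large $t$. For a suitable constant $A$, the forms
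\[
 \omega'_\sigma=\Psi_\sigma^*\kappa+dd^c_\sigma\big(\chi(v+At^2)\big)
\]
are exponentially asymptotic to $dt\wedge d\theta+\omega_S$, smoothly in $\sigma$. They have type $(1,1)$ and represent $k|_{V_s}$, but they need not be positive.

Put $\mathscr X=C^{j+2,\alpha}_\nu\oplus\R\chi t$. For small $\nu>0$, the Laplacian of $\omega_{\sigma_0}$ is an isomorphism $\mathscr X\to C^{j,\alpha}_\nu$ \cite[\S2.1]{hhn}. Note that $dd^c_\sigma(\chi t)$ has compact support, since $w$ is holomorphic for every $\sigma$. We can thus find $\xi_0\in\mathscr X$ such that $\omega_{\sigma_0}-\omega'_{\sigma_0}-dd^c_{\sigma_0}\xi_0$ is primitive. This $(1,1)$-form is exact and decays exponentially, and being closed and primitive it is also co-closed. It vanishes because $L^2$-harmonic forms inject into $H^2(V_s)$ \cite[Prop.~4.9]{aps}.

Now apply the implicit function theorem at $(\sigma_0,\xi_0)$ to the equation
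\[
 (\omega'_\sigma+dd^c_\sigma\xi)^3=\tfrac{3i}{4}\Omega_\sigma\wedge\overline\Omega_\sigma,\qquad\xi\in\mathscr X,
\]
whose linearisation is the Laplacian. We get a continuous family of K\"ahler solutions for $\sigma$ near $\sigma_0$, and elliptic regularity controls their higher derivatives. By uniqueness they are the forms $\omega_\sigma$.
\end{proof}

\begin{thm} \label{thm:tcs}
Let $(M,\varphi_T)$ be a twisted connected sum with at least one building block of weak Fano type. There are constants $c,C>0$ such that for all large $T$
\[
 c\,T^{-1/2}\le\rho(\varphi_T)\le C\,T^{-1/2}.
\]
In particular, the connected component of $\varphi_T$ in $\M$ is incomplete.
\end{thm}

\begin{proof}
Glue the structures $d\vartheta\wedge\omega_\sigma+\re\Omega_\sigma$ to the fixed half $S^1\times V_-$. By Lemma \ref{lem:family} and the gluing theorem, for all large $T$ we obtain closed $G_2$-structures $\widehat\varphi_{\sigma,T}$ and a continuous path $\sigma\mapsto\varphi_{\sigma,T}$ in $\M$ starting at $\varphi_T$. The support of $\Psi_1$ does not meet the cut-off region when $T$ is large, so \eqref{eq:closing} gives $\widehat\varphi_{1,T}=f^*\widehat\varphi_{0,T}$. Hence the path ends at $f^*\varphi_T$.

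We measure forms with the metric of $\widehat\varphi_{0,T}$, which is uniformly equivalent to all the metrics under consideration. The closed form $\widehat\varphi_{\sigma,T}-\widehat\varphi_{0,T}$ represents $[\varphi_{\sigma,T}]-[\varphi_T]$. It is $O(e^{-\nu t})$ on one half of $M$ and vanishes on the other, so its $L^1$-norm is bounded independently of $\sigma$ and $T$. On the other hand, $y(\varphi_{\sigma,T})$ is represented by a form of pointwise size $O(1/T)$, because the volume is of order $T$. Therefore
\[
 \E(\varphi_T,\varphi_{\sigma,T})\le C^2/T\qquad\text{for all }\sigma\in[0,1].
\]
The upper bound now follows from Lemma \ref{lem:loop} and Corollary \ref{cor:twist}.

The metrics $g_{\varphi_T}$ are Ricci-flat, and their $C^0$-distance to metrics of uniformly bounded geometry tends to zero. Their balls of a fixed small radius thus have almost Euclidean volume. By Anderson's theorem \cite[\S3]{anderson90}, their harmonic radius is bounded below, so that they have uniformly bounded curvature and injectivity radius bounded below. The lower bound follows from Lemma \ref{lem:bounded}.
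\end{proof}

Corollary \ref{cor:complete} shows that the period map is injective on complete components. For twisted connected sums this conclusion fails as well.

\begin{cor} \label{cor:torelli}
In Theorem \ref{thm:tcs}, assume that $Y$ is Fano, and let $\M'$ be the component of $\varphi_T$ for a large $T$.
\begin{enumerate}[(i)]
\item Some class in $H^3(M)$ is represented by infinitely many points of $\M'$.
\item For every $m\geq 1$, there is a nonempty open set of classes in $H^3(M)$, each of which is represented by $m$ points of $\M'$ with pairwise different volumes.
\end{enumerate}
In particular, a torsion-free $G_2$-structure with holonomy $G_2$ need not maximise the volume among the closed $G_2$-structures in its cohomology class.
\end{cor}

\begin{proof}
By Lemma \ref{lem:nodal} we may assume that there is a single vanishing cycle $\delta$. The image of $f_*-1$ is then $\R\delta$, so $Nx=0$ whenever $\langle x,\delta\rangle=0$.

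The period $z(u)=\int_\delta\Omega_{s(u)}$ is a holomorphic function on a punctured disc containing the circle $|u|=r$. It is single-valued since the monodromy fixes $\delta$. In Morse coordinates for \eqref{eq:morse}, $\delta$ is a sphere of radius $|u|^{1/2}$ and $|\Omega_{s(u)}|=O(|u|^{-1/2})$ on it, so $z(u)=O(u)$. Hence $\re z$ has mean zero on the circle, and vanishes at one of its points. For the values of $\sigma$ parametrising the circle we have $\langle[\varphi_{\sigma,T}],\delta\rangle=\re z(u)$, because $\delta$ is disjoint from the cut-off region. We thus find $\varphi_*\in\M'$ with $N[\varphi_*]=0$.

The map $f^*$ preserves $\M'$, since $f^*\varphi_T\in\M'$. The points $(f^n)^*\varphi_*$, $n\in\Z$, all represent $[\varphi_*]$, and they are distinct by Corollary \ref{cor:twist} applied to the powers of $f$. This proves (i).

Let $\varsigma$ be the local inverse of the period map through $\varphi_*$, defined on a ball around $[\varphi_*]$. If $x$ is close enough to $[\varphi_*]$, the classes $x-nNx$ lie in this ball for $1\le n\le2m$. The structures $(f^n)^*\varsigma(x-nNx)\in\M'$ all represent $x$, and $\F$ takes the values $\F(\varsigma(x-nNx))$ on them. If $Nx\ne0$, this is a strictly convex function of $n$ by \eqref{eq:hess}. It takes each value at most twice, which proves (ii).
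\end{proof}

\section{The diameter and infinite-distance limits} \label{section:infinite}

We return to an arbitrary $M$ with $b^1(M)=0$, and work in $\M_0$. Let $\{\varphi_t\}_{t\in[0,1]}$ be an adapted family of unit volume, with metrics $g_t$ and distance functions $d_t$. The harmonic form $\del_t\varphi_t$ has no component in $\Omega^3_7$ because $b^1(M)=0$, and none in $\Omega^3_1$ because the volume is constant. Hence $h_t=\del_tg_t$ is trace-free, and $|h_t|^2=2|\del_t\varphi_t|^2$ pointwise. In particular, the Riemannian measure $\mu$ is a probability measure which does not depend on $t$.

The $L^2$-norm of $h_t$ does not control the variation of any individual distance, but it does control distances on average. The proof is a scale-invariant version of the segment inequality of Cheeger and Colding \cite{cc96}.

\begin{prop} \label{prop:log}
If the family has length $\Lambda$ in $\M_0$, then $\|\log d_1-\log d_0\|_{L^2(\mu\times\mu)}\le4\Lambda$.
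\end{prop}

\begin{proof}
Fix $t$. For almost every pair $(p,q)$ there is a unique minimising $g_t$-geodesic $\gamma_{pq}:[0,1]\to M$ from $p$ to $q$. Since $g_t$ is Ricci-flat, Bishop's comparison theorem shows that the map $q\mapsto\gamma_{pq}(\tau)$, which is injective off the cut locus of $p$, has Jacobian at least $\tau^7$. We use this for $\tau\ge\frac12$, and exchange $p$ and $q$ for $\tau\le\frac12$. For any continuous function $F\ge0$ we get
\begin{equation} \label{eq:segineq}
 \iint\int_0^1F(\gamma_{pq}(\tau))\,d\tau\,d\mu(p)\,d\mu(q)\le2\int_{1/2}^1\tau^{-7}d\tau\int F\,d\mu=21\int F\,d\mu .
\end{equation}

For $p\ne q$ the function $t\mapsto\log d_t(p,q)$ is Lipschitz. Where it is differentiable, its derivative equals that of the logarithm of the length of the fixed curve $\gamma_{pq}$, since the latter function touches it from above. Thus
\[
 |\del_t\log d_t(p,q)|^2\le\frac14\int_0^1|h_t|^2(\gamma_{pq}(\tau))\,d\tau .
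\]
By \eqref{eq:segineq}, for almost every $t$ we have $\|\del_t\log d_t\|^2_{L^2(\mu\times\mu)}\le\frac{21}{2}\int|\del_t\varphi_t|^2d\mu$. Take square roots and integrate in $t$.
\end{proof}

\begin{thm} \label{thm:gh}
Let $\varphi,\varphi'$ lie in the same component of $\M_0$, at distance $\Lambda$, and let $D$ be the larger of their diameters. Then:
\begin{enumerate}[(i)]
\item $|\log\diam(g_\varphi)-\log\diam(g_{\varphi'})|\le4\Lambda+5$.
\item If $\Lambda<1$, the Gromov--Hausdorff distance between $g_\varphi$ and $g_{\varphi'}$ is at most $7D\Lambda^{1/16}$.
\end{enumerate}
Consequently, the map $\varphi\mapsto(M,g_\varphi)$ extends continuously to the metric completion of $\M_0$, for the Gromov--Hausdorff topology. The space attached to a boundary point is compact and has Hausdorff dimension $7$. It is a smooth manifold with a torsion-free $G_2$-structure outside a closed singular set of codimension at least $4$, and this singular set is not empty.
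\end{thm}

\begin{proof}
It suffices to prove (i) and (ii) when $\Lambda$ is the length of an adapted family from $\varphi$ to $\varphi'$. Denote the two distance functions by $d$ and $d'$.

For (i) we use the classical argument for linear volume growth \cite{yau}. Let $D_0$ be the diameter of $d$. Given $p$, choose $q$ with $R=d(p,q)\ge D_0/2$. For $r<R$, the ball $B(p,r)$ lies in $B(q,R+r)\setminus B(q,R-r)$. The Bishop--Gromov inequality gives
\[
 \mu(B(p,r))\le1-\Big(\frac{R-r}{R+r}\Big)^7\le\frac{28\,r}{D_0},
\]
and the last bound is trivial for $r\ge R$. It follows that
\[
 0\le\log D_0-\iint\log d\;d\mu\,d\mu\le\int_0^\infty\min(1,28e^{-\tau})\,d\tau=1+\log28<5 .
\]
The same holds for $d'$, and (i) follows from Proposition \ref{prop:log}.

For (ii), put $\epsilon=\Lambda^{1/16}$ and $e=|d-d'|\le D|\log d-\log d'|$. Proposition \ref{prop:log} gives $\iint e\le4D\epsilon^{16}$. Let $A$ be the set of points $p$ with $\int e(p,\cdot)\,d\mu\le4D\epsilon^8$, so that $\mu(M\setminus A)\le\epsilon^8$. By the Bishop--Gromov inequality, every ball of radius $D\epsilon$ for either metric has measure at least $\epsilon^7$. Thus $A$ is $D\epsilon$-dense for both metrics. Moreover, for $p,p'\in A$ there is a point $q$ with $d(p',q)\le D\epsilon$ and $e(p,q)+e(p',q)\le8D\epsilon$. The triangle inequality then gives
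\[
 e(p,p')\le2d(p',q)+e(p,q)+e(p',q)\le10D\epsilon .
\]
The Gromov--Hausdorff distance is therefore at most $D\epsilon+5D\epsilon+D\epsilon$.

Let $\varphi_n$ be a Cauchy sequence in $\M_0$. Its diameters are bounded by (i), so by (ii) it converges to a compact metric space, which depends continuously on the point of the completion. The sequence is Ricci-flat and noncollapsed. By \cite{cc97,cn}, the limit has dimension $7$, and the convergence is smooth outside a closed set of codimension at least $4$. On the regular set, a subsequence of the parallel forms $\varphi_n$ converges to a torsion-free $G_2$-structure.

If the singular set is empty, the metrics $g_{\varphi_n}$ have uniformly bounded geometry. Then $\rho(\varphi_n)$ is bounded away from zero by Lemma \ref{lem:bounded}, so the sequence does not define a boundary point.
\end{proof}

After rescaling to unit volume, a twisted connected sum $\varphi_T$ has diameter of order $T^{6/7}$. Combining Theorems \ref{thm:tcs} and \ref{thm:gh}, we obtain:

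\begin{cor} \label{cor:limits}
For any twisted connected sum, the distance in $\M_0$ from a fixed point to the unit-volume rescaling of $\varphi_T$ is at least $\frac3{14}\log T-C$. If one building block is of weak Fano type and $T$ is large, then $\varphi_T$ can be deformed, along a path of finite length of torsion-free $G_2$-structures, to a singular noncollapsed Gromov--Hausdorff limit.
\end{cor}

Theorem \ref{thm:gh} is a $G_2$ counterpart of part of Anderson's description of the $L^2$-completion for Einstein $4$-manifolds \cite{anderson92}. It is also analogous to one direction of the equivalence between finite Weil--Petersson distance and noncollapsing for degenerations of Calabi--Yau manifolds \cite{tosatti,takayama}.

We close with what remains open. The strongest statement one could hope for is that every compact manifold with holonomy $G_2$ and $b^3>1$ has an incomplete moduli space. We have not proved this. Our argument needs a loop with suitable monodromy, and it does not cover twisted connected sums in which neither block is of weak Fano type. Nor does it identify the singular spaces of Corollary \ref{cor:limits}. In Corollary \ref{cor:torelli}, we do not know whether the different structures can be joined through closed $G_2$-structures within their cohomology class.

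We have also not proved a converse to Theorem \ref{thm:gh}. The basic case is the question, from \cite[\S4]{langlais}, whether a path $\{\varphi_t\}_{t\in(0,1]}$ with affine cohomology class and volume bounded below must have finite length. Our results only show that such a path cannot collapse quickly. Indeed, $F(t)=\F(\varphi_t)$ is convex and bounded, so $\int_0^1tF''(t)\,dt<\infty$. By the Cauchy--Schwarz inequality, the length of the path on $[t,1]$ is $o(\sqrt{\log(1/t)})$. Theorem \ref{thm:gh} then shows that the diameter is at most $\exp\big(o(\sqrt{\log(1/t)})\big)$, and in particular that it grows more slowly than any power of $1/t$.

\end{document}
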